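\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddz}{\frac{\dd z}{2i\pi}}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{The Malgrange Divisor and Fredholm Determinants:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertola showed that an analytic family of matrix Riemann--Hilbert problems on a closed contour has local tau functions which are Fredholm determinants of integrable operators, and which vanish exactly where the problem has no solution. We give a short proof, for the same operators and in any matrix size, that does not rely on the theory of integrable operators or of Toeplitz operators. The solvability criterion and the relation with the Malgrange form both come from the jump of one Cauchy integral. We also determine the constant in the formula for a change of contour.
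\end{abstract}

\section{Introduction}

Let $\Sigma$ be a smooth simple closed curve. All curves are oriented counterclockwise, and the subscripts $+$, $-$ indicate boundary values from the inside and the outside. This note concerns the Riemann--Hilbert problem (RHP)
\begin{gather}\label{RHP}
\Gamma_+(z;\bt)=\Gamma_-(z;\bt)M(z;\bt),\quad z\in\Sigma,\qquad \Gamma(\infty;\bt)=\one,
\end{gather}
for a matrix $\Gamma$ that is analytic off $\Sigma$ and has continuous boundary values. We work under the hypotheses of~\cite{Bertola}:
\begin{enumerate}\itemsep=0pt
\item $M\colon N\times\mathcal S\to{\rm GL}_n(\CC)$ is analytic, where $N$ is an annular neighbourhood of $\Sigma$ and $\mathcal S$ is a connected open set of parameters.
\item $\det M$ has winding number zero along $\Sigma$.
\item The problem is solvable for a dense set of $\bt\in\mathcal S$.
\end{enumerate}
The last one is needed only in Corollary~\ref{bundle}. Apart from basic analysis we use two textbook facts, in which $\gamma$ is a finite union of disjoint smooth simple closed curves.
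\begin{enumerate}\itemsep=0pt
\item[(A)] (Plemelj, Morera, Liouville.) For $h$ smooth on $\gamma$, the Cauchy integral
\[
C[h](z)=\oint_\gamma\frac{h(w)}{w-z}\frac{\dd w}{2i\pi}
\]
is the only function analytic off $\gamma$ and zero at infinity that has continuous boundary values with $C[h]_+-C[h]_-=h$.
\item[(B)] (Fredholm, Jacobi; see \cite[Chapters III, IV]{GK}.) A kernel $L(z,w)$ analytic near $\gamma\times\gamma$ defines a trace class operator $u\mapsto\oint_\gamma L(\cdot,w)u(w)\dd w$ on $L^2(\gamma,|\dd z|)$, with trace $\oint_\gamma L(z,z)\dd z$. Injectivity of $\Id-L$, its invertibility, and $\det(\Id-L)\neq0$ are equivalent. If the kernel is jointly analytic in $(z,w,\bt)$, the determinant is analytic in~$\bt$, and away from its zeros $\delta\ln\det(\Id-L)=-\Tr\big(\delta L\,(\Id-L)^{-1}\big)$.
\end{enumerate}
Throughout, $\delta$ is the differential in $\bt$ and a prime is the derivative in $z$.

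\medskip
{\bf The Malgrange one-form.}
The jump relation continues both $\Gamma_+$ and $\Gamma_-$ analytically to all of $N$. By hypothesis~2 and the argument principle a solution is everywhere invertible, and so it is unique by Liouville's theorem. The set of $\bt$ where there is no solution is the \emph{Malgrange divisor}. On its complement one has the form \cite{BertolaTau,Malgrange}
\begin{gather}\label{omega}
\omega_M=\oint_\Sigma\Tr\big(\Gamma_-^{-1}\Gamma_-'\,\delta M\,M^{-1}\big)\ddz .
\end{gather}
Deforming $\Sigma$ within $N$ affects neither the divisor nor $\omega_M$.

The main theorem of Bertola \cite[Theorem~2.2]{Bertola} says that the divisor is locally the zero set of $\tau=\det(\Id-K)$, for an explicit kernel $K$ that is integrable in the sense of Its, Izergin, Korepin and Slavnov~\cite{IIKS}. Moreover $\delta\ln\tau-\omega_M$ is analytic across the divisor (this is worked out in \cite{Bertola} for $n=2$), so the local determinants form a section of a line bundle.

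The proof in \cite{Bertola} writes $M$ as a product of elementary matrices. It starts from an $LDU$ decomposition, treats the diagonal and permutation factors by separate identities, and moves the contour off the zeros of certain minors. It then invokes the solvability theorem and resolvent formula for integrable operators \cite{HI,IIKS} and the variational formula of Bertola and Cafasso \cite[Theorem~2.1 and Appendix~A]{BC}. A recent treatment of that chain of results, on Riemann surfaces, is~\cite{BR}, and a variant of the construction for $n=2$ is in~\cite{Desiraju}. The Widom constant used by Cafasso, Gavrylenko and Lisovyy \cite{CGL} needs no elementary factors, but it does not give the theorem, because it also vanishes where the factorization problem in the opposite order is unsolvable.

Our aim is a proof that is complete and shorter. We obtain the elementary factors from one pivoting step, without moving $\Sigma$. We then use the fact that $K=\alpha G$, where $\alpha$ is a scalar function and the operator $G$ does not depend on $\bt$. This lets us replace the general theory by Lemma~\ref{key}, which yields the solvability criterion and $\delta\ln\tau$ in a few lines each.

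The devices involved have precedents. The pivot is the usual argument for rings of stable rank one \cite{Bass,DK}. The case $u=Ku$ of the identity \eqref{jump} below is the standard description of the null space of an integrable operator, see \cite[Proposition~3.4]{BR}, and the Cauchy integral for the solution is that of \cite{HI,IIKS}. Solving an inhomogeneous RHP by dividing by the homogeneous solution is classical~\cite{CG}. The operator $G(\Id-\alpha G)^{-1}$ is used by Claeys and Glesner \cite{ClG}, and reading a logarithmic derivative off the diagonal of a conjugated Cauchy kernel is as in the proof of Widom's formula in \cite[Section~2.1]{CGL}.

\section{Construction of the determinants}

We fix $\bt_0\in\mathcal S$ and let $\bt$ vary in a small ball $U$ around it.

\medskip
{\bf Preparatory step.}
By hypothesis~2 we can write $\det M={\rm e}^{n\beta}$ with $\beta$ analytic on $N\times U$. The substitution $\Gamma={\rm e}^{C[\beta]}\widehat\Gamma$ turns \eqref{RHP} into the same problem with jump $\widehat M={\rm e}^{-\beta}M\in{\rm SL}_n(\CC)$. By (A), $\det\widehat\Gamma\equiv1$. Hence $\widehat\Gamma^{-1}\widehat\Gamma'$ and $\delta\widehat M\,\widehat M^{-1}$ are traceless, and
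\[
\omega_M=\omega_{\widehat M}+n\oint_\Sigma C[\beta]_-'\,\delta\beta\,\ddz .
\]
The last term is analytic on $U$. We may therefore assume that $\det M\equiv1$.

A matrix $\one+\alpha E_{jk}$, with $j\ne k$ and $E_{jk}={\bf e}_j{\bf e}_k^T$, is called \emph{elementary}. Its inverse is $\one-\alpha E_{jk}$.

\begin{Lemma}\label{factor}
An analytic ${\rm SL}_n(\CC)$-valued function $M$ defined near $\Sigma\times\{\bt_0\}$ is a product
\begin{gather}\label{prod}
M=F_1\cdots F_R,\qquad F_\nu=\one+\alpha_\nu(z;\bt)E_{j_\nu k_\nu},
\end{gather}
of elementary matrices whose coefficients $\alpha_\nu$ are analytic near $\Sigma\times\{\bt_0\}$.
\end{Lemma}

\begin{proof}
We must reduce $M$ to $\one$ by elementary row and column operations. For $n=1$ there is nothing to do. For $n\ge2$ let $m_1,\dots,m_n$ be the entries of the first column; they have no common zero. For almost every $\lambda\in\CC^{n-1}$ the function
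\[
m=m_n+\lambda_1m_1+\dots+\lambda_{n-1}m_{n-1}
\]
has no zero on $\Sigma\times\{\bt_0\}$. Indeed, at such a zero some $m_j$ with $j<n$ is nonzero, so $\lambda_j$ is a smooth function of $z\in\Sigma$ and the other components of $\lambda$. The bad $\lambda$ thus lie in finitely many smooth images of manifolds of real dimension $2n-3$, and these are null sets in $\CC^{n-1}$.

Fix a good $\lambda$, and add multiples of the other rows to the last row so that it begins with $m$. Add $(1-m_1)/m$ times this row to the first one. The $(1,1)$ entry is now $1$, and we use it to clear the rest of the first column and row. The remaining block is in ${\rm SL}_{n-1}(\CC)$, and we conclude by induction.
\end{proof}

From now on \eqref{prod} is \emph{any} elementary factorization analytic on $A\times U$, where $A\subset N$ is an open annulus homotopic to $\Sigma$. This includes the factorizations of~\cite{Bertola}. Put $P_\nu=F_1\cdots F_\nu$ and $P_0=\one$. As in \cite{Bertola}, take disjoint smooth simple closed curves $\Sigma_1,\dots,\Sigma_R\subset A$ homotopic to $\Sigma$, each inside the preceding one, and pose on their union $\gamma$ the problem
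\begin{gather}\label{RHP2}
\Theta_+=\Theta_-F_\nu\quad\text{on }\Sigma_\nu,\qquad\Theta(\infty)=\one .
\end{gather}
It is equivalent to \eqref{RHP}. A solution $\Gamma$ gives
\begin{gather}\label{GT}
\Theta=\Gamma_-\ \text{ outside }\Sigma_1,\qquad
\Theta=\Gamma_-P_\nu\ \text{ between }\Sigma_\nu\text{ and }\Sigma_{\nu+1},\qquad
\Theta=\Gamma_+\ \text{ inside }\Sigma_R.
\end{gather}
Conversely, if $\Theta$ solves \eqref{RHP2}, these formulas define a function $\Gamma_-$ with no jump on $\Sigma_1,\dots,\Sigma_{R-1}$, and $\Gamma_+=\Gamma_-M$ on $\Sigma_R$.

Near $\gamma$ define a scalar $\alpha$, a column $p$ and a row $q$ by
\[
\alpha=\alpha_\nu,\qquad p={\bf e}_{j_\nu},\qquad q={\bf e}_{k_\nu}^T\qquad\text{near }\Sigma_\nu .
\]
The jump in \eqref{RHP2} is then $F=\one+\alpha pq$, and $qp=0$. Set
\begin{gather}\label{K}
G(z,w)=\frac{q(w)p(z)}{2i\pi(w-z)},\qquad K(z,w)=\alpha(z)G(z,w),\qquad\tau(\bt)=\det(\Id-K).
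\end{gather}
This $K$ is the integrable kernel of \cite{Bertola}. Both kernels vanish when $z$ and $w$ are near the same curve, so they are analytic near $\gamma\times\gamma$ and (B) applies.

\begin{Lemma}\label{key}
For a smooth scalar function $u$ on $\gamma$, the row vector $\varphi=C[uq]$ satisfies
\begin{gather}\label{jump}
\varphi_+-\varphi_-F=(u-Ku)\,q .
\end{gather}
If \eqref{RHP2} has a solution $\Theta$, then
\begin{gather}\label{dress}
G_\Theta(\Id-K)=G,\qquad\text{where}\quad G_\Theta(z,w):=\frac{q(w)\Theta^{-1}(w)\,\Theta(z)p(z)}{2i\pi(w-z)},
\end{gather}
and the kernel $G_\Theta$ is analytic near $\gamma\times\gamma$.
\end{Lemma}

\begin{proof}
By definition $\varphi p=Gu$ near $\gamma$, so $\varphi_-F=\varphi_-+(Ku)q$. By (A), $\varphi_+=\varphi_-+uq$. This proves~\eqref{jump}.

Since $\det F=1$, (A) gives $\det\Theta\equiv1$. Since $Fp=p$ and $qF=q$, the vectors $\Theta p$ and $q\Theta^{-1}$ have no jump and are analytic near $\gamma$. The numerator of $G_\Theta$ is therefore analytic, and it equals $qp=0$ at $w=z$. So $G_\Theta$ is analytic.

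By \eqref{jump}, the additive jump of $\varphi\Theta^{-1}$ is $(\varphi_+-\varphi_-F)\Theta_+^{-1}=(u-Ku)q\Theta^{-1}$. Hence, by (A),
\[
\varphi=C\big[(u-Ku)q\Theta^{-1}\big]\,\Theta .
\]
Multiplying on the right by $p$ gives $Gu=G_\Theta(u-Ku)$. Smooth functions are dense in $L^2(\gamma)$, so \eqref{dress} follows.
\end{proof}

\begin{Theorem}[{\cite[Theorem~2.2]{Bertola}}]\label{main}
The function $\tau$ is analytic on $U$. The problems \eqref{RHP} and \eqref{RHP2} have a solution exactly at those $\bt\in U$ where $\tau(\bt)\neq0$.
\end{Theorem}

\begin{proof}
Analyticity is part of (B). Suppose that $\Theta$ exists. If $u=Ku$, then $Gu=0$ by \eqref{dress}, and so $u=\alpha Gu=0$. Thus $\Id-K$ is injective and $\tau\ne0$.

Suppose that $\tau\neq0$, and solve $\vec u-K\vec u=\alpha p$ entry by entry. The column $\vec u=\alpha p+K\vec u$ is smooth. For $\Theta=\one+C[\vec u\,q]$, the identity \eqref{jump} applied to each row gives
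\[
\Theta_+-\Theta_-F=(\one-F)+\alpha pq=0.\qedhere
\]
\end{proof}

\begin{Proposition}\label{var}
Wherever $\tau\ne0$,
\begin{gather}\label{dlog}
\delta\ln\tau=\sum_{\nu=1}^R\oint_{\Sigma_\nu}\big(\Theta_-^{-1}\Theta_-'\big)_{k_\nu j_\nu}\delta\alpha_\nu\,\ddz=\omega_M+\theta,
\end{gather}
where $\theta$ is the following one-form, analytic on the whole of $U$:
\begin{gather}\label{theta}
\theta=\sum_{\nu=1}^R\oint_{\Sigma_\nu}\big(P_{\nu-1}^{-1}P_{\nu-1}'\big)_{k_\nu j_\nu}\delta\alpha_\nu\,\ddz .
\end{gather}
\end{Proposition}

\begin{proof}
We have $\delta K=\delta\alpha\,G$, and $G(\Id-K)^{-1}=G_\Theta$ by \eqref{dress}. So (B) gives
\[
\delta\ln\tau=-\oint_\gamma\delta\alpha(z)\,G_\Theta(z,z)\,\dd z,\qquad\text{and}\qquad G_\Theta(z,z)=-\frac{q\Theta^{-1}(\Theta p)'}{2i\pi}
\]
by l'H\^opital's rule in $z$. This is the first equality. On $\Sigma_\nu$ we have $\Theta_-=\Gamma_-P_{\nu-1}$, whence
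\[
\Theta_-^{-1}\Theta_-'=P_{\nu-1}^{-1}\big(\Gamma_-^{-1}\Gamma_-'\big)P_{\nu-1}+P_{\nu-1}^{-1}P_{\nu-1}' .
\]
The second summands produce $\theta$. Once all the integrals are moved to $\Sigma_1$, the first summands produce $\omega_M$, because $X_{kj}=\Tr(XE_{jk})$ and, by the product rule,
\[
\delta M\,M^{-1}=\sum_{\nu=1}^R\delta\alpha_\nu\,P_{\nu-1}E_{j_\nu k_\nu}P_{\nu-1}^{-1}.\qedhere
\]
\end{proof}

\begin{Corollary}\label{bundle}
The functions $\tau$ obtained from all choices of $\bt_0$, factorization and contours are the local expressions of an analytic section of a line bundle on $\mathcal S$. Its zero set is the Malgrange divisor.
\end{Corollary}

\begin{proof}
By Lemma~\ref{factor} the domains of these functions cover $\mathcal S$. Let $\tau$, $\wt\tau$ be two of them, and take a ball on which both are defined. By Theorem~\ref{main} and hypothesis~3 they have the same zero set, whose complement in the ball is dense and connected. There $\delta\ln(\wt\tau/\tau)=\wt\theta-\theta$. This form is analytic on the whole ball and closed by continuity, so it equals $\delta h$ with $h$ analytic. Hence $\wt\tau/\tau$ is a nonzero constant times ${\rm e}^h$. These ratios are the transition functions.
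\end{proof}

\section{The ${\rm SL}_2$ case}

The main result is now proved, and we turn to explicit formulas for $n=2$. If the entry $c$ has no zero on $\Sigma$, the proof of Lemma~\ref{factor} gives
\begin{gather*}
M=\begin{bmatrix}a&b\\c&d\end{bmatrix}
=\begin{bmatrix}1&\frac{a-1}c\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\c&1\end{bmatrix}
\begin{bmatrix}1&\frac{d-1}c\\0&1\end{bmatrix}.
\end{gather*}
Any ${\rm SL}_2(\CC)$-valued function $P$ with first column $(a,c)^T$ satisfies
\begin{gather}\label{wr}
\big(P^{-1}P'\big)_{21}=ac'-ca',
\end{gather}
so \eqref{theta} becomes
\[
\theta=\oint_\Sigma\left[\Big(\frac{a-1}c\Big)'\delta c+(ac'-ca')\,\delta\Big(\frac{d-1}c\Big)\right]\ddz .
\]
If $c$ does vanish on $\Sigma$, one first splits off a constant left factor $\one-\lambda E_{21}$ with generic $\lambda$. This replaces $(c,d)$ by $(c+\lambda a,d+\lambda b)$ in the other three factors and in $\theta$. No further cases arise.

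\subsection{Determinants for different contours}

The other theorem of \cite{Bertola} concerns the factorization
\begin{gather}\label{four}
M=\begin{bmatrix}1&0\\\frac{1+c-a}a&1\end{bmatrix}
\begin{bmatrix}1&1\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\a-1&1\end{bmatrix}
\begin{bmatrix}1&\frac{b-1}a\\0&1\end{bmatrix},
\end{gather}
whose coefficients may have poles at the zeros of $a$. Fix $\bt$. Let $\wt\Sigma\subset N$ be a second contour surrounding $\Sigma$, and suppose that $a$ has no zeros in thin annuli around $\Sigma$ and $\wt\Sigma$. Let $\tau$ and $\wt\tau$ be the determinants \eqref{K} built from \eqref{four} in these two annuli.

\begin{Theorem}[{cf.\ \cite[Theorem~3.3]{Bertola}}]\label{move}
With $v$ running over the zeros of $a$ between $\Sigma$ and $\wt\Sigma$,
\[
\wt\tau=\tau\prod_v b(v)^{\ord_va}=\tau\prod_v\big({-c(v)}\big)^{-\ord_va}.
\]
\end{Theorem}

\begin{proof}
Shrink $N$ so that the points $v$ are the only zeros of $a$ in it. At each of them $b(v)c(v)=-1$, so the two products agree and $b(v)\neq0$. Choose a polynomial $h$ such that near each $v$, for some branch of the logarithm, $h-\ln b$ vanishes to order at least $\ord_va$. Since $bc=ad-1$, we can write $b={\rm e}^h(1+ay)$ and $c={\rm e}^{-h}(-1+ax)$ with $x$, $y$ analytic in $N$. Keep $a$ fixed and put
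\[
b_s={\rm e}^{sh}(1+say),\qquad c_s={\rm e}^{-sh}(-1+sax),\qquad d_s=s(x-y)+s^2axy,\qquad s\in\CC .
\]
These are the entries of an analytic family $M_s\colon N\to{\rm SL}_2(\CC)$ with $M_1=M$. Its determinants $\tau(s)$ and $\wt\tau(s)$ are entire.

At $s=0$ the jump is $M_0=(\one-aE_{12})J$, where $J=E_{12}-E_{21}$. The RHP is solved by $\one-C[a]E_{12}$, multiplied on the right by $J$ inside $\Sigma$, so $\tau(0)\ne0$. Moreover $\wt\tau(0)=\tau(0)$. Indeed, the coefficients in \eqref{four} are now $-1$, $1$, $a-1$, $0$, all analytic in $N$. If we multiply them by $\lambda\in\CC$, the two determinants are entire in $\lambda$, equal $1$ at $\lambda=0$, and have the same logarithmic derivative by \eqref{dlog} and Cauchy's theorem.

Now apply \eqref{dlog} to the parameter $s$. The Malgrange form is common to both determinants. Only $\nu=4$ contributes to \eqref{theta}, since $P_0=\one$ and $\alpha_2$, $\alpha_3$ do not depend on $s$. The first column of $P_3$ is $(a,c_s)^T$, so by \eqref{wr}
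\[
\partial_s\ln\frac{\wt\tau}{\tau}
=\left(\oint_{\wt\Sigma}-\oint_\Sigma\right)\Big(c_s'-c_s\frac{a'}a\Big)\partial_sb_s\,\ddz
=\sum_vh(v)\ord_va=:H .
\]
Thus $\wt\tau(s)={\rm e}^{sH}\tau(s)$ near $s=0$, and hence for all $s$. Take $s=1$ and use ${\rm e}^{h(v)}=b(v)$.
\end{proof}

\begin{Remark}
The formula in \cite{Bertola} has $c(v)$ in place of $-c(v)$. It is derived there by comparing logarithmic derivatives, which do not detect a constant sign. The matrix $M_0$ above has $c=-1$ and $\wt\tau=\tau\ne0$, so the sign is needed when the number of zeros, counted with multiplicity, is odd.
\end{Remark}

\section{Conclusion}

We end with two comments on the scope of the argument.

The nesting of the contours serves only to connect \eqref{RHP2} with \eqref{RHP}. Lemma~\ref{key}, the solvability criterion for \eqref{RHP2} and the first equality in \eqref{dlog} hold, with the same proofs, for analytic elementary jumps on any finite union of disjoint smooth simple closed curves. Intersecting contours, which are raised as a question in \cite{Bertola}, are not covered.

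The general variational formulas of \cite{BC,BR} allow both vectors of an integrable kernel to vary, and they contain correction terms. We have not reproved them, and the theorem does not need them. After an elementary factorization all the dependence on $\bt$ lies in the multiplier $\alpha$, and Jacobi's formula then requires only the diagonal of the kernel~$G_\Theta$.

\end{document}
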